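\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\operatorname{trace}}
\newcommand{\MKo}{\operatorname{dist}_1}
\newcommand{\dH}{\operatorname{d}_\hbar}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

\title[When is the mean-field limit uniform in $\hbar$?]{On the Uniformity of the Mean-Field Limit\\ in the Planck Constant:\\ Necessary and Sufficient Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how regular the interaction must be for the limit from the $N$-body Schr\"odinger equation to the Hartree equation to be uniform in $\hbar$, and how large $N$ must be when it is not. In dimension $d\ge2$, and uniformly over factorized data, we prove the following. (a) For T\"oplitz data, the limit is uniform in $\hbar$ for all forces with modulus of continuity $\omega$ if and only if $\int_0^1dr/\sqrt{r\omega(r)}=\infty$. (b) The limit holds for all potentials of H\"older class $s\in(0,2)$, on all bounded time intervals, if and only if $\log N\gg\hbar^{-(2-s)/(2+s)}$. This threshold is the same in trace norm and in the weak topology. (c) For the repulsive Coulomb potential in $\bR^3$, the limit is not uniform in $\hbar$, even for a fixed T\"oplitz symbol with compact support and finite energy.
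\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Phi$ be a real-valued, even potential on $\bR^d$. The Hamiltonian of $N$ quantum particles coupled by $\Phi$ in the mean-field scaling is
$$
H_N:=-\tfrac12\hbar^2\sum_{i=1}^N\Delta_{x_i}+\frac1N\sum_{1\le i<l\le N}\Phi(x_i-x_l)\,,\qquad 0<\hbar\le1\,.
$$
Given a density operator $F^{in}$ on $\fH:=L^2(\bR^d)$, we compare the solution of the von Neumann equation
\begin{equation}\label{vN}
i\hbar\partial_tF^N=[H_N,F^N]\,,\qquad F^N(0)=(F^{in})^{\otimes N}\,,
\end{equation}
with the solution of the Hartree equation
\begin{equation}\label{H}
i\hbar\partial_tF=[-\tfrac12\hbar^2\Delta+\Phi\star\rho_F,F]\,,\qquad F(0)=F^{in}\,.
\end{equation}
Here $\rho_F(x)=F(x,x)$ is the spatial density of $F$. We write $F^N_j$ for the $j$-particle marginal of $F^N$.

For fixed $\hbar$ and a large class of potentials, $F^N_j(t)$ tends to $F(t)^{\otimes j}$ in trace norm as $N\to\infty$: see \cite{Spohn,ES,Pickl,KP}. If $\Phi$ is bounded, the estimates in \cite{ES,Pickl,KP} grow like $e^{Ct/\hbar}$, and they are informative only when $\log N$ is large compared with $1/\hbar$.

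Golse, Paul and Pulvirenti \cite{GPP}, building on \cite{GMP}, proved that no relation between $N$ and $\hbar$ is needed if the force $\nabla\Phi$ is Lipschitz continuous. Their theorem applies to every T\"oplitz initial datum, and the error is measured by a weak distance between Husimi functions. Other uniform estimates for regular potentials can be found in \cite{GP19,GLW}.

Results for rougher interactions concern special states. The Coulomb potential is treated in \cite{GP22} for monokinetic solutions, following \cite{Serfaty}, and milder singularities are treated in \cite{CLS} for regular mixed states of fermions. In classical mechanics, the Vlasov--Poisson equation has recently been derived for smooth phase space densities, in dimension two \cite{DJ} and, for short times, in dimension three \cite{HL}.

This leaves two questions. Is the Lipschitz condition in \cite{GPP} a feature of the problem or only of the proof? If uniformity fails, what is the correct relation between $N$ and $\hbar$?

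\smallskip
The present paper answers both questions in the generality of \cite{GPP}, where no condition is put on the symbol of the initial datum. First, uniformity is equivalent to an Osgood condition of second order on the force (Theorem \ref{ThOsg}). Second, for potentials of H\"older class $s<2$, the error grows at most like
$$
N^{-1/2}\exp\left(Ct\,\hbar^{-\frac{2-s}{2+s}}\right)
$$
up to a power of $\hbar$ (Theorem \ref{ThUp}), and the exponent $\frac{2-s}{2+s}$ is optimal (Theorem \ref{ThLow}). Third, the theorem of \cite{GPP} is false for the Coulomb potential (Theorem \ref{ThCou}). We do not settle the Coulomb problem for \emph{smooth} symbols; see Section \ref{final}.

The exponent has a simple meaning. The part of $\Phi$ that lives at scale $r$ has size $r^s$. It can cause a classical instability with rate $r^{s/2-1}$, but it cannot change a quantum state at a rate larger than $r^s/\hbar$. The smaller of these two rates is largest when $r=\hbar^{2/(2+s)}$. The difficulty in the upper bound is that all scales act together, on states with no regularity. The difficulty in the lower bound is that an instability at scale $r$ is invisible in the weak topology.

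\smallskip
Section \ref{prelim} fixes the notation and Section \ref{results} states the theorems. Part \ref{conv} contains the convergence proofs, and Part \ref{inst} the counterexamples.

\section{T\"oplitz operators, Husimi functions,\\ and classes of potentials}\label{prelim}

\subsection{T\"oplitz operators.}
We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_1$ for the trace norm, and $p=-i\hbar\nabla$ for the momentum. The coherent state centered at $z=(q,w)\in\bR^{2d}$ is
$$
|z\ra(x):=(\pi\hbar)^{-d/4}e^{-|x-q|^2/2\hbar}e^{iw\cdot x/\hbar}\,.
$$
A T\"oplitz state is an operator $\int|z\ra\la z|\,\mu(dz)$, where $\mu$ is a Borel probability measure on $\bR^{2d}$. We call $\mu$ its symbol.

\subsection{The weak distance.}
The Husimi function of a density operator $F$ on $L^2(\bR^n)$ is the probability density $\widetilde W_\hbar[F](z):=(2\pi\hbar)^{-n}\la z|F|z\ra$. Its two marginals are the position and momentum distributions of $F$, convolved with a Gaussian of covariance $\frac\hbar2I$. Let $\MKo$ be the Monge--Kantorovich distance with cost $\min(1,|z-z'|)$. As in \cite{GPP}, we use the distance
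$$
\dH(F,G):=\MKo(\widetilde W_\hbar[F],\widetilde W_\hbar[G])\,.
$$
For each coordinate $x_a$, it satisfies
\begin{equation}\label{dist}
\left|\int\min(1,|x_a|)(\rho_F-\rho_G)\,dx\right|-2\sqrt\hbar\le\dH(F,G)\le\|F-G\|_1\,.
\end{equation}
The first inequality holds because $\min(1,|q_a|)$ is $1$-Lipschitz for the cost. The second holds because $\MKo$ is dominated by the $L^1$ distance, and the Husimi transform is positive and preserves mass.

The error in the mean-field limit is
$$
\cE_j(N,\hbar,T):=\sup_{F^{in}\text{ T\"oplitz}}\ \sup_{0\le t\le T}\dH\big(F^N_j(t),F(t)^{\otimes j}\big)\,.
$$

\subsection{The potentials.}
A \emph{modulus} is a continuous, nondecreasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(1)=1$. In particular $\omega(r)/r$ is nonincreasing. The class $\cC^{1,\omega}$ consists of the real, even, bounded $C^1$ functions such that
$$
|\nabla\Phi(x)-\nabla\Phi(y)|\le C\omega(|x-y|)
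$$
for some $C$. The gradient of such a function is bounded.

For $0<s<2$, the H\"older--Zygmund class $\cC^s$ consists of the real, even, continuous functions such that
$$
\|\Phi\|_{\cC^s}:=\|\Phi\|_{L^\infty}+\sup_{x,\,h\ne0}\frac{|\Phi(x+h)+\Phi(x-h)-2\Phi(x)|}{|h|^s}<\infty\,.
$$
Each $\Phi\in\cC^s$ can be written as
\begin{equation}\label{LP}
\Phi=\sum_{K=1,2,4,\ldots}\Phi_K\,,\qquad\operatorname{supp}\widehat{\Phi_K}\subset\{|\xi|\le K\}\,,\qquad\|\Phi_K\|_{L^\infty}\le CK^{-s}\|\Phi\|_{\cC^s}\,.
\end{equation}
To see this, mollify $\Phi$ at the scales $1/K$ by an even Schwartz function with spectrum in the unit ball, and take successive differences.

For bounded potentials, all evolution equations are understood in Duhamel form.

\section{The results}\label{results}

\subsection{The case of a uniformly continuous force field.}

\begin{Thm}\label{ThOsg}
Let $\omega$ be a modulus, and consider the condition
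\begin{equation}\label{Osg}
\int_0^1\frac{dr}{\sqrt{r\omega(r)}}=\infty\,.
\end{equation}

\noindent
(a) If \eqref{Osg} holds, then for every $\Phi\in\cC^{1,\omega}$, every $j\ge1$ and every $T>0$,
$$
\lim_{N\to\infty}\ \sup_{0<\hbar\le1}\cE_j(N,\hbar,T)=0\,.
$$

\noindent
(b) If \eqref{Osg} fails and $d\ge2$, there exist $\Phi\in\cC^{1,\omega}$ and $T,c>0$ such that
$$
\sup_{0<\hbar\le1}\cE_1(N,\hbar,T)\ge c\qquad\text{for every }N\ge1\,.
$$
\end{Thm}

For example, if $\omega(r)$ behaves like $r|\log r|^\beta$ near $0$, uniformity holds in the whole class exactly when $\beta\le2$. Conditions of the type \eqref{Osg} are known from the uniqueness theory of the Vlasov--Poisson equation \cite{Miot,CISS}. Part (a) combines this idea with the method of \cite{GMP,GP17,GPP}. The main point of the theorem is part (b).

\subsection{The case of a H\"older continuous potential.}
For $0<s<2$, set
$$
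\gamma:=\frac{2-s}{2+s}\in(0,1)\,.
$$

\begin{Thm}\label{ThUp}
Let $d\ge1$ and $\Phi\in\cC^s$. There is a constant $C$, depending only on $d$, $s$ and $\|\Phi\|_{\cC^s}$, such that
$$
\|F^N_j(t)-F(t)^{\otimes j}\|_1\le\frac{Cj}{\hbar^3\sqrt N}\exp\left(\frac{Ct}{\hbar^\gamma}\right)
$$
for every density operator $F^{in}$, pure or mixed, and all $0<\hbar\le1$, $t\ge0$ and $1\le j\le N$.
\end{Thm}

\begin{Thm}\label{ThLow}
Let $d\ge2$ and $0<s<2$.

\smallskip\noindent
(a) There exists $\Phi\in\cC^s$ with the following property. For each $A\ge1$, there are $T,c,\hbar_0>0$ such that
$$
\cE_1(N,\hbar,T)\ge c\qquad\text{whenever }\hbar\le\hbar_0\text{ and }\log N\le A\hbar^{-\gamma}\,.
$$

\noindent
(b) There exist $\Phi\in\cC^s$ and $c>0$ with the following property. Let $A\ge1$, let $\hbar$ be small enough in terms of $A$, and let $\log N\le A\hbar^{-\gamma}$. Then
$$
\sup_{0\le t\le6A+3}\|F^N_1(t)-F(t)\|_1\ge c
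$$
for some T\"oplitz state $F^{in}$ whose symbol is carried by $\{|q|\le2,\ w=0\}$.
\end{Thm}

Thus the time of validity $\hbar^\gamma\log N$ given by Theorem \ref{ThUp} cannot be improved, even for data with bounded energy. Together, the two theorems give an exact criterion.

\begin{Cor}
Let $d\ge2$ and $0<s<2$, and let $\hbar=\hbar(N)\in(0,1]$. The following statements about the limit $N\to\infty$ are equivalent.

\smallskip\noindent
(i) $\hbar^{(2-s)/(2+s)}\log N\to\infty$.

\noindent
(ii) For every $\Phi\in\cC^s$ and all $j,T$, one has $\|F^N_j(t)-F(t)^{\otimes j}\|_1\to0$, uniformly in $t\in[0,T]$ and in the density operator $F^{in}$.

\noindent
(iii) For every $\Phi\in\cC^s$ and every $T$, one has $\cE_1(N,\hbar,T)\to0$.
\end{Cor}

\begin{proof}
Theorem \ref{ThUp} shows that (i) implies (ii), and \eqref{dist} shows that (ii) implies (iii). If (i) fails, then $\log N\le A\hbar^{-\gamma}$ along a subsequence, for some $A$. This forces $\hbar\to0$ along that subsequence, and Theorem \ref{ThLow} (a) contradicts (iii).
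\end{proof}

\subsection{The case of the Coulomb potential.}

\begin{Thm}\label{ThCou}
Let $d=3$ and $\Phi(x)=1/|x|$. Let $F^{in}$ be the T\"oplitz state whose symbol is the uniform probability measure on the disc
$$
\{(q,w)\ :\ |q|\le1,\ q_3=0,\ w=0\}\,.
$$
The Hartree energy of $F^{in}$ is bounded uniformly in $\hbar$. For each $t>0$, there is $c>0$ such that
$$
\liminf_{\hbar\to0}\dH\big(F^N_1(t),F(t)\big)\ge c\qquad\text{for every }N\ge1\,.
$$
\end{Thm}

The classical $N$-body motion stays in the plane of the disc, whereas the Hartree dynamics makes the disc thicken. This example is inspired by the nonuniqueness of electron sheets found in \cite{MMZ}.

\part{Convergence}\label{conv}

\section{Bounds on commutators}\label{comm}

In Sections \ref{comm} and \ref{compar}, $\Phi$ belongs to $\cC^s$, and constants depend only on $d$, $s$ and $\|\Phi\|_{\cC^s}$. Since $\hbar\le1$, powers of $t$ can be absorbed in $e^{Ct/\hbar^\gamma}$.

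Commutator bounds were used in the mean-field problem by Erd\H os and Schlein \cite{ES}. We measure commutators in a seminorm of order $s/2$, which is half the regularity of the potential. With this choice the estimates close with no loss.

We work on $\fH^{\otimes M}\otimes\mathfrak K$, where $\mathfrak K$ is an auxiliary separable Hilbert space with no dynamics. For a bounded operator $B$ and $1\le i\le M$, set
$$
|B|_i:=\sup_{\xi\in\bR^d}\frac{\|[e^{i\xi\cdot x_i},B]\|}{\max(1,|\xi|)^{s/2}}\le2\|B\|\,.
$$

The next lemma is a variant of the operator Bernstein inequality (see \cite{AP}). It is proved in Appendix \ref{app}.

\begin{Lem}\label{LemB}
Let $X=(X_1,\ldots,X_d)$ be commuting self-adjoint operators, and let $f$ be a bounded function on $\bR^d$ with spectrum in $\{|\xi|\le K\}$. For every bounded operator $B$,
$$
\|[f(X),B]\|\le C_d\|f\|_{L^\infty}\sup_{|\xi|\le K}\|[e^{i\xi\cdot X},B]\|\,.
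$$
\end{Lem}

We apply this lemma with $X=x_i-x_l$ to the functions $\Phi_K$ of \eqref{LP} and to $\Phi_K(\cdot+h)-\Phi_K$. By Bernstein's inequality, the latter is bounded by $CK^{-s}\min(1,K|h|)$. Since $0<s/2<1$,
$$
\sum_KK^{-s/2}\min(1,K|h|)\le C|h|^{s/2}\,.
$$
Therefore
\begin{equation}\label{Phi}
\begin{aligned}
\|[\Phi(x_i-x_l),B]\|&\le C(|B|_i+|B|_l)\,,\\
\|[\Phi(x_i-x_l+h)-\Phi(x_i-x_l),B]\|&\le C|h|^{s/2}(|B|_i+|B|_l)\,.
\end{aligned}
\end{equation}
The same bounds hold without the term $|B|_l$ if $x_l$ is replaced by a fixed point of $\bR^d$.

\begin{Lem}\label{LemW}
Let $V(t)$ and $g(t)$ be bounded functions of $x_1,\ldots,x_M$, with $V$ real, and let
$$
i\hbar\partial_tB=[-\tfrac12\hbar^2\Delta+V,B]+g\,.
$$
Fix $t_0$, $t$, $i$ and $\xi$. Let $\delta_\tau$ denote the increment of a function when $x_i$ is replaced by $x_i+\hbar(t-\tau)\xi$. Then
$$
\|[e^{i\xi\cdot x_i},B(t)]\|\le b_i+\frac1\hbar\left|\int_{t_0}^t\big(\|[\delta_\tau V(\tau),B(\tau)]\|+\|\delta_\tau g(\tau)\|_{L^\infty}\big)d\tau\right|,
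$$
where $b_i=2\|B(t_0)\|$. One can take $b_i=0$ if $B(t_0)$ acts trivially on the $i$th factor.
\end{Lem}

\begin{proof}
The unitary operator $W(\tau):=e^{i\xi\cdot(x_i+(t-\tau)p_i)}$ solves the free von Neumann equation in $\tau$. Conjugation by $W(\tau)$ translates $x_i$ by $\hbar(t-\tau)\xi$. Hence $D:=WBW^*-B$ satisfies
$$
i\hbar\partial_\tau D=[-\tfrac12\hbar^2\Delta+V+\delta_\tau V,D]+[\delta_\tau V,B]+\delta_\tau g\,.
$$
The first term on the right generates isometries. Since $\|D\|=\|[W,B]\|$, Duhamel's formula gives the result.
\end{proof}

By \eqref{Phi}, the integrand in Lemma \ref{LemW} will carry the factor $(\hbar|t-\tau||\xi|)^{s/2}$. The power of $|\xi|$ is the one allowed by the seminorm. We shall thus obtain, for a locally bounded function $y\ge0$, an inequality of the form
\begin{equation}\label{Volt}
y(t)\le y_0+\kappa\left|\int_{t_0}^t|t-\tau|^{s/2}y(\tau)d\tau\right|,\qquad\kappa=C\hbar^{s/2-1}\,.
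\end{equation}
Put $\Lambda:=(2\kappa)^{2/(2+s)}$, which is a constant multiple of $\hbar^{-\gamma}$. Then
$$
\kappa\int_0^\infty u^{s/2}e^{-\Lambda u}du=\tfrac12\Gamma(1+\tfrac s2)\le\tfrac12\,.
$$
Taking the supremum of $e^{-\Lambda|t-t_0|}y(t)$ over a bounded interval, we see that \eqref{Volt} implies
\begin{equation}\label{Volt2}
y(t)\le2y_0\,e^{C|t-t_0|/\hbar^\gamma}\,.
\end{equation}

\section{Comparison with the Hartree dynamics}\label{compar}

\subsection{Fluctuations of the potential}

\begin{Prop}\label{PropVar}
Let $M\le N$ particles evolve with the pair potential $\Phi/N$ from the state $(F^{in})^{\otimes M}$. For every $y\in\bR^d$, the variance at time $t$ of
$$
G_y:=\frac1N\sum_{l=1}^M\Phi(y-x_l)
$$
is at most $Ce^{Ct/\hbar^\gamma}/N$.
\end{Prop}

\begin{proof}
Let $U(t)$ be the propagator. Take $\mathfrak K=\fH$, let $S_k$ exchange the $k$th factor with $\mathfrak K$, and put $B(t):=U(t)S_kU(t)^*$. By Lemma \ref{LemW} and \eqref{Phi},
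$$
|B(t)|_i\le2\cdot\mathbf 1_{i=k}+C\hbar^{s/2-1}\int_0^t(t-\tau)^{s/2}\frac1N\sum_{l\ne i}(|B(\tau)|_i+|B(\tau)|_l)\,d\tau\,.
$$
So $\sum_i|B(t)|_i$ satisfies \eqref{Volt} with $y_0=2$. Let $Q:=U(t)^*G_yU(t)$. Then \eqref{Phi} and \eqref{Volt2} give
$$
\|Q-S_kQS_k\|=\|[G_y,B(t)]\|\le\frac CNe^{Ct/\hbar^\gamma}=:\theta\,.
$$

Let $E_k$ be the partial expectation over the $k$th factor in the state $F^{in}$. Partial expectations are contractions. Taking the partial expectation over $\mathfrak K$ in the state $F^{in}$, we obtain $\|Q-E_kQ\|\le\theta$.

We conclude by the usual martingale argument. The self-adjoint operators
$$
D_k:=E_1\cdots E_{k-1}(Q-E_kQ)
$$
have norm at most $\theta$, and their sum is $Q$ minus its mean. For $k<l$, the operator $D_l$ acts trivially on the $k$th factor, so that $E_k(D_kD_l)=(E_kD_k)D_l=0$. The variance of $Q$ in the initial state is therefore at most $M\theta^2$.
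\end{proof}

\subsection{Stability of the Hartree equation}

\begin{Prop}\label{PropStab}
Let $F$ solve \eqref{H}, and let $G(t)$ be density operators such that
$$
i\hbar\partial_tG=[-\tfrac12\hbar^2\Delta+\Phi\star\rho_G,G]+\mathcal R\,,\qquad G(0)=F^{in}\,.
$$
Then
$$
\|G(t)-F(t)\|_1\le\frac C{\hbar^2}e^{Ct/\hbar^\gamma}\int_0^t\|\mathcal R(\tau)\|_1d\tau\,.
$$
\end{Prop}

\begin{proof}
Set $h:=-\frac12\hbar^2\Delta+\Phi\star\rho_G$. The difference $D:=G-F$ solves
$$
i\hbar\partial_\tau D=[h,D]+[\Phi\star\rho_D,F]+\mathcal R\,.
$$
Fix $t$ and a final datum $B(t)$ of norm $1$, and solve the dual equation backward in time:
$$
i\hbar\partial_\tau B=[h,B]+g\,,\qquad g(\tau,y):=-\Tr\big([B(\tau),\Phi(\cdot-y)]F(\tau)\big)\,.
$$
This is possible because the linear map $B\mapsto g$ is bounded. The definition of $g$ gives $i\hbar\partial_\tau\Tr(BD)=\Tr(B\mathcal R)$.

We apply Lemma \ref{LemW} with $M=1$. Both terms in its integrand are at most
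$$
\sup_y\|[\Phi(\cdot-y+\hbar(t'-\tau)\xi)-\Phi(\cdot-y),B(\tau)]\|\,,
$$
where $t'$ is the time at which the lemma is applied. By \eqref{Phi}, the seminorm $|B|_1$ satisfies \eqref{Volt} with $t_0=t$ and $y_0=2$. Using \eqref{Volt2}, and \eqref{Phi} again, we find that $\|g(\tau)\|_{L^\infty}\le Ce^{Ct/\hbar^\gamma}$ on $[0,t]$. Hence $\|B(\tau)\|\le C\hbar^{-1}e^{Ct/\hbar^\gamma}$. It remains to integrate the identity for $\Tr(BD)$ and to take the supremum over $B(t)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{ThUp}}
We may assume that $N\ge2$. Let $F'(t)$ be the state of the particles $2,\ldots,N$ when they evolve without particle $1$, with pair potential $\Phi/N$. Let $G_y$ be the potential they create at $y$, and $\overline G(t,y)$ its mean in the state $F'(t)$. Let $D(t)$ be the one-particle state obtained from $F^{in}$ in the external potential $\overline G$.

The product $D\otimes F'$ solves \eqref{vN} up to the error $[\overline G(t,x_1)-G_{x_1},D\otimes F']$. By the Cauchy--Schwarz inequality, the trace norm of this error is at most
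$$
2\left(\int\rho_{D}(t,y)\operatorname{Var}_{F'(t)}(G_y)\,dy\right)^{1/2}.
$$
Proposition \ref{PropVar} and Duhamel's formula yield
$$
\|F^N(t)-D(t)\otimes F'(t)\|_1\le\eps(t):=\frac{C}{\hbar\sqrt N}e^{Ct/\hbar^\gamma}\,.
$$
Taking partial traces and using the symmetry of $F^N$, we get $\|F^N_j-F^N_1\otimes F^N_{j-1}\|_1\le3\eps$. By induction,
\begin{equation}\label{chaos}
\|F^N_j-(F^N_1)^{\otimes j}\|_1\le3(j-1)\eps\,.
\end{equation}

The first equation of the BBGKY hierarchy says that $F^N_1$ satisfies the equation of Proposition \ref{PropStab}, with
$$
\mathcal R=\Tr_2\left[\Phi(x_1-x_2),\tfrac{N-1}NF^N_2-F^N_1\otimes F^N_1\right].
$$
By \eqref{chaos}, $\|\mathcal R\|_1\le C(\eps+1/N)$. Therefore
$$
\|F^N_1(t)-F(t)\|_1\le C\hbar^{-3}N^{-1/2}e^{Ct/\hbar^\gamma}\,.
$$
Together with \eqref{chaos}, this proves the theorem.\qed

\section{Proof of Theorem \ref{ThOsg} (a)}

As in \cite{GPP}, we treat small and large values of $\hbar$ separately. Since $\Phi$ is bounded and Lipschitz continuous, Theorem \ref{ThUp} with $s=1$ gives uniform convergence for $\hbar\ge\hbar_0$, for any $\hbar_0>0$. It is therefore enough to prove that $\cE_j(N,\hbar,T)$ tends to $0$ with
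$$
\eps:=\sqrt{d\hbar}+N^{-1/2}\,.
$$

Let $\mu$ be the symbol of $F^{in}$. Mollify $\Phi$ so that its gradient changes by at most $\eps$. Let $(X,P)(t,z)$ be the characteristics of the Vlasov equation with this smooth potential and initial datum $\mu$ (see \cite{Dob}), and let $f(t)$ be the image of $\mu$ under this flow.

Let $\Psi_Z(t)$ be the $N$-body wave function issued from $|z_1\ra\otimes\cdots\otimes|z_N\ra$. Then $F^N=\int|\Psi_Z\ra\la\Psi_Z|\,\mu^{\otimes N}(dZ)$. Define $\alpha,\beta\ge0$ by
$$
\begin{aligned}
\alpha(t)^2&:=\int\|(x_1-X(t,z_1))\Psi_Z(t)\|^2\mu^{\otimes N}(dZ)\,,\\
\beta(t)^2&:=\int\|(p_1-P(t,z_1))\Psi_Z(t)\|^2\mu^{\otimes N}(dZ)\,.
\end{aligned}
$$
We compare the quantum and the classical force on particle $1$ in the same quadratic mean. Replacing each $x_l$ by $X(t,z_l)$ costs at most $C\omega(\alpha)$, by symmetry and because $\omega(r)\le(1+r/\alpha)\omega(\alpha)$. Replacing the resulting average over $l$ by its expectation costs $CN^{-1/2}$, since the $z_l$ are independent and $\nabla\Phi$ is bounded. The mollification costs $\eps$. The Heisenberg equations thus give
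\begin{equation}\label{ab}
\alpha(t)\le\eps+\int_0^t\beta\,d\tau\,,\qquad\beta(t)\le\eps+C\int_0^t(\omega(\alpha)+\eps)\,d\tau\,.
\end{equation}

Set $y(t):=\eps+\eps t+C\int_0^t(t-\tau)(\omega(\alpha)+\eps)d\tau$. Then $\alpha\le y$, $\beta\le y'$ and $y''\le C(\omega(y)+\eps)$. It follows that $y'^2\le\eps^2+2Cy(\omega(y)+\eps)$, and so
$$
\int_\eps^{y(T)}\frac{dr}{\sqrt{\eps^2+2Cr(\omega(r)+\eps)}}\le T\,.
$$
By \eqref{Osg} and monotone convergence, $y(T)$ tends to $0$ with $\eps$, uniformly in $\mu$. The same is then true of $y'(T)$. Coupling through $Z$, we obtain, uniformly on $[0,T]$,
$$
\MKo(\widetilde W_\hbar[F^N_j(t)],f(t)^{\otimes j})^2\le j(\alpha^2+\beta^2+d\hbar)\to0\,.
$$

Finally, $F(t)=\int|\psi_z(t)\ra\la\psi_z(t)|\,\mu(dz)$, where $\psi_z$ evolves from $|z\ra$ in the potential $\Phi\star\rho_F$. By Jensen's inequality, the corresponding one-particle quantities also satisfy \eqref{ab}. So the Husimi function of $F(t)^{\otimes j}$ is close to the same measure $f(t)^{\otimes j}$, and the triangle inequality concludes the proof.\qed

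\part{Instability}\label{inst}

Instabilities are known to limit the classical mean-field approximation to times of order $\log N$; see \cite{HKN}. We exploit them through the two-point argument familiar from statistics. If two initial data are $2\delta$-close in trace norm, their $N$th tensor powers are $2N\delta$-close, and the $N$-body flow preserves this distance. Hence, for at least one of the two data,
\begin{equation}\label{two}
\dH(F^N_1(t),F(t))\ge\tfrac12\dH(F^0(t),F^\delta(t))-N\delta\,,
\end{equation}
where $F^0$ and $F^\delta$ are the two Hartree solutions. The same inequality holds with the trace distance in place of $\dH$. We must therefore find Hartree solutions which start exponentially close and then separate.

\section{A one-dimensional amplifier}\label{ampl}

In this section the dimension is one, and the pair potential is a piecewise constant function of time. This time dependence will be removed in Section \ref{embed}.

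Given $k>0$, put
$$
v:=\hbar k\,,\qquad\lambda:=\hbar k^2=v^2/\hbar\,.
$$
Let $\Pi_q$ be the projection on the coherent state at rest at $q$. Given $A\ge1$, the two initial data are
\begin{equation}\label{data}
F^0(0):=\tfrac12(\Pi_{\pi/2k}+\Pi_{-\pi/2k})\,,\qquad F^\delta(0):=(1-\delta)F^0(0)+\delta\,\Pi_0\,,\qquad\delta:=e^{-A\lambda}\,.
\end{equation}
Both are invariant under $x\mapsto-x$, and so are the solutions. All potentials below are smooth with bounded derivatives, which justifies the computations with moments.

\subsection{Growth at the microscopic scale}
We first use the Jeans instability of the cosine potential; see \cite{Chav} for its quantum version.

\begin{Lem}\label{LemJ}
There are absolute constants $\eta\in(0,\frac12)$ and $\lambda_0$ with the following property. Let $\lambda\ge\lambda_0$, and let the pair potential be $-a\cos kx$, where
\begin{equation}\label{tune}
|a/v^2-\tfrac52|\le\eta\,.
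\end{equation}
Then $F^0$ evolves freely, so that $\Tr(\mathbf 1_{|p|\ge v/2}F^0(t))\le2/\lambda$ for all $t$. On the other hand,
$$
\Tr\big(\mathbf 1_{|p|\ge v/2}F^\delta(t_1)\big)\ge\eta\qquad\text{for some }t_1\in[0,2A+\tfrac12]\,.
$$
\end{Lem}

\begin{proof}
We use the variables $\theta=kx$, $\zeta=p/v$ and $\tau=\lambda t$. Then $[\theta,\zeta]=i$, and the Hartree Hamiltonian becomes
$$
\tfrac12\zeta^2-g\,m(\tau)\cos\theta\,,\qquad g:=a/v^2\,,\qquad m(\tau):=\la\cos\theta\ra_\tau\,.
$$
Here $\la\cdot\ra_\tau$ is the expectation at time $\tau$. In a coherent state, $\theta$ and $\zeta$ have variances $\lambda/2$ and $1/2\lambda$. Along the free evolution of $\Pi_q$, the mean of $\cos\theta$ is $\cos(kq)e^{-(\lambda+\tau^2/\lambda)/4}$. It vanishes for $q=\pm\pi/2k$, and this proves the statement about $F^0$.

\smallskip\noindent
\textit{Step 1: a Volterra equation.}
The Weyl relations give
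$$
i[\cos(\theta+u\zeta),\cos\theta]=\sin(u/2)\big(\cos(u\zeta)-\cos(2\theta+u\zeta)\big)\,.
$$
For the solution $F^\delta$, Duhamel's formula therefore reads
$$
m(\tau)=f(\tau)+g\int_0^\tau\sin(u/2)\,\big\la\cos(u\zeta)-\cos(2\theta+u\zeta)\big\ra_{\tau-u}\,m(\tau-u)\,du\,,
$$
where $f(\tau):=f_0e^{-\tau^2/4\lambda}$ and $f_0:=\delta e^{-\lambda/4}$.

Put $\tau_*:=(2A+\frac12)\lambda$, so that $f_0=e^{-\tau_*/2}$. Assume, for a contradiction, that $\la\mathbf 1_{|\zeta|\ge1/2}\ra_\tau\le\eta$ on $[0,\tau_*]$.

The unitary operator $e^{i(2\theta+u\zeta)}$ shifts $\zeta$ by $2$, so its mean has modulus at most $2\sqrt\eta$. The distribution of $\zeta$ modulo $1$ is conserved, because the potential is periodic. Hence the mean of $\zeta^2\mathbf 1_{|\zeta|<1/2}$ is at most $1/2\lambda$, and
$$
0\le\la1-\cos(u\zeta)\ra_\tau\le2\eta+u^2/4\lambda\,.
$$
Define $\|\varphi\|_*:=\sup_{[0,\tau_*]}e^{-\tau/2}|\varphi(\tau)|$. We have shown that
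$$
m(\tau)=n(\tau)+\tfrac52\int_0^\tau\sin(u/2)m(\tau-u)du\,,\qquad\|n-f\|_*\le\eps\|m\|_*\,,
$$
with $\eps=C(\sqrt\eta+1/\lambda)$ and $C$ absolute. We choose $\eta$ and $\lambda_0\ge10$ so that $\eps\le1/112$.

\smallskip\noindent
\textit{Step 2: the unstable mode.}
By the Laplace transform, the last equation is equivalent to
$$
m(\tau)=n(\tau)+\tfrac54\int_0^\tau\sinh(\tau-\sigma)n(\sigma)d\sigma\,.
$$
Set $J:=\int_0^{\tau_*}e^{-\sigma}n(\sigma)d\sigma$. Then
$$
m(\tau)-\tfrac58Je^\tau=n(\tau)-\tfrac58\int_0^{\tau_*}e^{-|\tau-\sigma|}n(\sigma)d\sigma\,,
$$
and the right hand side has norm at most $3\|n\|_*$. Evaluating at $\tau_*$ and using $|m|\le1$, we get
\begin{equation}\label{J}
\tfrac58|J|e^{\tau_*/2}\le f_0+3\|n\|_*\,,\qquad\text{and hence}\quad\|m\|_*\le f_0+6\|n\|_*\,.
\end{equation}
Since $\|n\|_*\le f_0+\eps\|m\|_*$, it follows that $\|m\|_*\le14f_0$ and $\|n\|_*\le2f_0$. Consequently
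$$
J\ge\int_0^1e^{-\sigma}f(\sigma)d\sigma-2\|n-f\|_*\ge(\tfrac12-28\eps)f_0\ge\tfrac14f_0\,.
$$
The first inequality in \eqref{J} now gives $e^{\tau_*/2}\le45$, which is false.
\end{proof}

\subsection{From the microscopic to the macroscopic scale}
At time $t_1$, the two solutions differ only at the momentum scale $v$, which will tend to $0$. We now magnify this difference in a bounded time. This is where the failure of \eqref{Osg} is needed.

Fix a smooth even function $\chi$ such that $\chi(x)=x^2/2$ on $[-1,1]$, $|\chi''|\le1$, and $\chi'$ has compact support. For $R=1,\frac12,\frac14,\ldots$, set
$$
B_R(x):=-R\omega(R)\chi(x/R)\,,\qquad\Omega_R:=\sqrt{\omega(R)/R}\ge1\,.
$$
These potentials are uniformly bounded, and
$$
|B_R'(x+h)-B_R'(x)|\le C\omega(R)\min(1,|h|/R)\le C\omega(|h|)\,.
$$
So they form a bounded family in $\cC^{1,\omega}$. If \eqref{Osg} fails, then
\begin{equation}\label{sum}
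\sum_R\Omega_R^{-1}\le2\int_0^1\frac{dr}{\sqrt{r\omega(r)}}<\infty\,.
\end{equation}

\begin{Prop}\label{PropAmp}
Assume that \eqref{Osg} fails, and let $A\ge1$. There are $T,c>0$, depending only on $A$ and $\omega$, with the following property. Assume \eqref{tune}, and let $v$ and $1/\lambda$ be small enough in terms of $A$ and $\omega$. Then there exist $t_3\le T$ and a step function $t\mapsto V(t)$ on $[0,t_3]$, with values among $-a\cos kx$, $0$ and the $B_R$, such that the Hartree solutions with pair potential $V(t)$ and data \eqref{data} satisfy
$$
\int\min(1,|x|)\big(\rho_{F^\delta(t_3)}-\rho_{F^0(t_3)}\big)dx\ge c\,.
$$
\end{Prop}

\begin{proof}
Constants depend only on $A$ and $\omega$. Expectations refer to $F^\delta$ unless otherwise stated, and $\|Y\|_F:=\la Y^*Y\ra^{1/2}$. Set
$$
\phi(x):=\sqrt{v^2+x^2}-v\,,\qquad\psi(t):=\la\phi(x)\ra_t\,.
$$
Note that $|x|-v\le\phi\le|x|$.

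\smallskip\noindent
\textit{Step 1: instability, then free flight.}
On $[0,t_1]$ we use the potential of Lemma \ref{LemJ}. By conservation of energy, $\|p\|_F^2\le\hbar/2+a\le4v^2$. Hence $\|x\|_F\le Cv$ at time $t_1$.

After $t_1$ we take $V=0$. The position at time $t_1+t$ is distributed as $Y=x+tp$ in the state at time $t_1$. Let $S:=\tanh(p/v)$. In that state,
$$
\operatorname{Re}\la YS\ra\ge(\eta t/5-C)v\,,\qquad\la S|Y|S\ra\le\|YS\|_F\le\|Y\|_F+\hbar/v\le C(1+t)v\,.
$$
Since $|\la YS\ra|^2\le\la|Y|\ra\la S|Y|S\ra$, we have $\la|Y|\ra\ge tv/C$ once $t$ exceeds a constant. So the first time $t_2>t_1$ at which $\psi(t_2)=\psi(t_1)+v$ is bounded by a constant. At that time,
\begin{equation}\label{t2}
\psi\ge v\,,\qquad\psi'\ge0\,,\qquad\|x\|_F+\|p\|_F\le Cv\,.
\end{equation}
The solution $F^0$ has been free up to $t_2$. For it, $\|x\|_F+\|p\|_F\le C\sqrt\hbar=Cv/\sqrt\lambda$.

\smallskip\noindent
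\textit{Step 2: the schedule.}
We now imitate an inverted oscillator, on a window which grows with the solution. Let $z_*\in(v,1)$ be a small constant, to be chosen in Step 3. No constant $C$ will depend on it. Define $Z(t)$ and the dyadic number $R=R(t)$ by
$$
Z''=\Omega_R^2Z\,,\qquad R^2\le Z<4R^2\,,\qquad Z(t_2)=v\,,\quad Z'(t_2)=0\,.
$$
Let $t_3$ be the time at which $Z=z_*$, and take $V(t)=B_{R(t)}$ on $[t_2,t_3]$. Each value of $R$ is used for a time at most $3/\Omega_R$, because $\cosh3>4$. By \eqref{sum}, $t_3$ is bounded by a constant $T$.

For both solutions, the force $E=-B_R'\star\rho$ is odd and $\Omega_R^2$-Lipschitz, so that $|E(x)|\le\Omega_R^2|x|$. Therefore
$$
\frac d{dt}\|x\|_F\le\|p\|_F\,,\qquad\frac d{dt}\|p\|_F\le\Omega_R^2\|x\|_F\,.
$$
The solution of $y''=\Omega_R^2y$ with $y(t_2)=0$ and $y'(t_2)=v$ is $Z(t)\int_{t_2}^tv^2Z^{-2}$. It is at most $Z(t)$, since $Z\ge v\cosh(t-t_2)$. By comparison, on $[t_2,t_3]$,
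\begin{equation}\label{up}
\|x\|_F\le CZ\quad\text{for }F^\delta\,,\qquad\|x\|_F\le CZ/\sqrt\lambda\quad\text{for }F^0\,.
\end{equation}

\smallskip\noindent
\textit{Step 3: the lower bound.}
The pair force is exactly linear at distances less than $R$, and $\la x\ra=0$. Hence, by \eqref{up},
$$
\big\la|E(x)-\Omega_R^2x|\big\ra\le\frac{2\Omega_R^2}R\iint|x-y|^2\rho(x)\rho(y)\,dxdy\le C\Omega_R^2RZ\,.
$$
We insert this bound in the virial identity
$$
\psi''=\la p\,\phi''(x)\,p\ra-\tfrac14\hbar^2\la\phi''''(x)\ra+\la\phi'(x)E(x)\ra\,.
$$
One has $\phi''\ge0$, $|\phi'|\le1$, $x\phi'\ge\phi$ and $\hbar^2|\phi''''|\le C\hbar^2/v^3\le CZ/\lambda^2$. Thus
$$
\big(Z^2(\psi/Z)'\big)'=Z(\psi''-\Omega_R^2\psi)\ge-C(\Omega_R^2R+\lambda^{-2})Z^2\,.
$$
For $R'\ge R$ we have $\Omega_{R'}^2\ge\Omega_R^2R/R'$. So, with $R=R(t)$,
$$
Z(t)^2\int_t^{t_3}\frac{d\tau}{Z(\tau)^2}\le C\sum_{R'\ge R}\left(\frac R{R'}\right)^4\frac1{\Omega_{R'}}\le\frac C{\Omega_R}\,.
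$$
Integrating twice and using \eqref{t2}, we arrive at
$$
\frac{\psi(t_3)}{z_*}\ge1-C\int_{t_2}^{t_3}(\Omega_RR+\lambda^{-2})\,dt\ge1-C\sqrt{z_*}-C\lambda^{-2}\,.
$$
For $z_*$ small and $\lambda$ large, this gives $\la|x|\ra\ge z_*/2$ at time $t_3$. Since $\min(1,|x|)\ge|x|-x^2$, it follows from \eqref{up} that
$$
\la\min(1,|x|)\ra\ge z_*/2-Cz_*^2\ge z_*/4
$$
for a suitable choice of $z_*$. For $F^0$, the same expectation is at most $Cz_*/\sqrt\lambda$. The proposition follows, with $c=z_*/8$.
\end{proof}

\section{Proof of Theorems \ref{ThLow} and \ref{ThOsg} (b)}\label{embed}

\subsection{Removing the time dependence}
We split the particles into two groups which move apart along a second coordinate. Their distance serves as a clock.

Let $\cV$ be a countable family of potentials on $\bR$, bounded in $\cC^s$ or in $\cC^{1,\omega}$. Choose a sequence $(V_j)_{j\ge2}$ in $\cV$ in which every finite sequence of elements of $\cV$ appears as a block of consecutive terms. Choose $0\le\alpha\in C_c^\infty(-1,1)$ with $\sum_{j\in\bZ}\alpha(\cdot-j)=1$. Writing $x=(x_1,\ldots,x_d)$ for the coordinates of one particle, define
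\begin{equation}\label{clock}
\Phi(x):=2\sum_{j\ge2}V_j(x_1)\,\alpha(|x_2|-j)\,.
\end{equation}
This potential belongs to the same class as the $V_j$, and it vanishes for $|x_2|\le1$. It depends neither on time nor on $\hbar$.

\begin{Lem}\label{LemC}
Fix $T$, and let $\hbar$ be small enough. Let $V(t)$ be a step function on $[0,T']\subset[0,T]$ with values in $\cV$. There is a T\"oplitz state $L$ in the variables $x_2,\ldots,x_d$, with free evolution $L(t)$, such that the following holds. If $D(t)$ is any family of density operators solving the one-dimensional Hartree equation with pair potential $V(t)$, then the solution of \eqref{H} with potential \eqref{clock} and datum $D(0)\otimes L$ satisfies
$$
\sup_{0\le t\le T'}\|F(t)-D(t)\otimes L(t)\|_1\le\hbar\,.
$$
\end{Lem}

\begin{proof}
Let $u$ be large. The finite sequence $(V(j/u))_{0\le j\le uT'}$ appears in $(V_j)$, starting at some index $y_0$. Let $L$ be the equal mixture of the two coherent states with $x_2$-position $\pm y_0/2$ and $x_2$-momentum $\pm u/2$, centered at the origin in all other variables.

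The state $G(t)=D(t)\otimes L(t)$ satisfies the equation of Proposition \ref{PropStab}, with
$$
\mathcal R=[W,G]\,,\qquad W(x):=(V(t)\star\rho_D)(x_1)-(\Phi\star\rho_G)(x)\,.
$$
In particular $\|\mathcal R\|_1^2\le4\int W^2\rho_G$.

Consider the difference of the $x_2$-coordinates of two independent particles. If they belong to the same packet, it is a centered Gaussian of variance $\hbar(1+t^2)$. So $\Phi$ vanishes, except with probability $Ce^{-c/\hbar}$, where $c$ depends on $T$. If they belong to different packets, it is a Gaussian with the same variance, centered at $\pm(y_0+ut)$. Then $\Phi(x)=2V(t)(x_1)$ with probability tending to $1$ as $u\to\infty$, for every $t\in(0,T')$ at which $V$ does not jump.

Each packet has mass $\frac12$. By Jensen's inequality and dominated convergence,
$$
\limsup_{u\to\infty}\int_0^{T'}\|\mathcal R(t)\|_1dt\le Ce^{-c/2\hbar}\,,
$$
uniformly in $D$. We apply Proposition \ref{PropStab}, with $s=1$ in the case of $\cC^{1,\omega}$. The conclusion follows for $u$ large, because $\gamma<1$.
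\end{proof}

\subsection{Proof of Theorem \ref{ThLow} (a)}
Let $k_n:=b^n$ and $a_n:=k_n^{-s}$ for $n\ge1$. We take $b>1$ so close to $1$ that, for every small $\hbar$, the pair $(k_n,a_n)$ satisfies \eqref{tune} for some $n$. For this $n$ we have $\frac13\le\hbar^2k_n^{2+s}\le\frac12$. Hence
$$
\lambda=\hbar k_n^2\ge\tfrac13\hbar^{-\gamma}\,,\qquad v=\hbar k_n\le\hbar^{s/(2+s)}\,.
$$
The modulus $\omega(r)=r^{s/2}$ violates \eqref{Osg}. Let $\cV$ consist of $0$, the potentials $B_R$ for this modulus, and the potentials $-a_n\cos k_nx$. This family is bounded in $\cC^s$, since $1+s/2>s$. Define $\Phi$ by \eqref{clock}.

Apply Proposition \ref{PropAmp} with $3A+1$ in place of $A$, and then Lemma \ref{LemC}. We obtain two T\"oplitz data at trace distance at most $2\delta$, where $\delta=e^{-(3A+1)\lambda}$. By \eqref{dist}, the corresponding solutions of \eqref{H} are at $\dH$-distance at least $c-2\hbar-2\sqrt\hbar$ at time $t_3\le T$. If $\log N\le A\hbar^{-\gamma}$, then $N\delta\le e^{-\lambda}$. The result follows from \eqref{two}.\qed

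\subsection{Proof of Theorem \ref{ThLow} (b)}
In trace norm, Lemma \ref{LemJ} is enough and no clock is needed. Keep $k_n$ and $a_n$ as above, and put $y_n:=1+1/n$. Let $\beta\in C_c^\infty(-2,2)$ be equal to $1$ on $[-1,1]$, and set
$$
\Phi(x):=-2\sum_{n\ge1}a_n\cos(k_nx_1)\,\beta\big(100n^2(|x_2|-y_n)\big)\,.
$$
The terms have disjoint supports, contained in $\{|x_2|>1\}$. The derivatives of order $m\le2$ of the $n$th term are $O(k_n^{m-s})$. A second difference involves at most three terms, so $\Phi\in\cC^s$.

Given $\hbar$, choose $n$ as before; then $n=O(|\log\hbar|)$. Repeat the proof of Lemma \ref{LemC} with $u=0$, $y_0=y_n$ and $V(t)=-a_n\cos k_nx$. The exceptional probabilities are now at most $Ce^{-c/(\hbar n^4)}$, which still beats the factor $\hbar^{-2}e^{CT/\hbar^\gamma}$. So the conclusion of that lemma holds, with two packets at rest.

Use the data \eqref{data} with $3A+1$ in place of $A$. By Lemma \ref{LemJ}, the two solutions of \eqref{H} are at trace distance at least $\eta-2/\lambda-2\hbar$ at some time $t_1\le6A+3$. The trace norm version of \eqref{two} gives the result, with $c=\eta/3$.\qed

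\subsection{Proof of Theorem \ref{ThOsg} (b)}
Since \eqref{Osg} fails, $\omega(r)/r\to\infty$ as $r\to0$. For each integer $k\ge1$, set $a_k:=\omega(1/k)/k$. The potentials $-a_k\cos kx$ are bounded in $\cC^{1,\omega}$, by the same computation as for $B_R$. Let $\cV$ consist of these potentials, of $0$ and of the $B_R$, and define $\Phi$ by \eqref{clock}.

Define $\hbar_k$ by $a_k=\frac52\hbar_k^2k^2$. Then \eqref{tune} holds and, as $k\to\infty$,
$$
\hbar_k\to0\,,\qquad v^2=\tfrac25a_k\to0\,,\qquad\lambda^2=\tfrac25k\,\omega(1/k)\to\infty\,.
$$
Proposition \ref{PropAmp} with $A=1$, Lemma \ref{LemC}, \eqref{dist} and \eqref{two} show that
$$
\liminf_{k\to\infty}\cE_1(N,\hbar_k,T)\ge c/2
$$
for every $N$.\qed

\section{Proof of Theorem \ref{ThCou}}

\noindent
\textit{Step 1: the $N$-body state stays in the plane.}

\smallskip
Fix $N$. The state $F^N$ is a mixture of evolved products of coherent states. Almost surely, their centers are distinct points of the plane $\{x_3=0\}$, with zero momenta. The corresponding classical trajectory stays in that plane. By conservation of energy, it also stays at a positive distance from the collision set.

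We use the Gaussian approximation of Hepp \cite{Hepp}. Replace the $N$-body potential by its second order Taylor polynomial along the trajectory. The resulting solution $\Psi_{app}$ is a Gaussian of width $O(\sqrt\hbar)$ centered on the trajectory. The Coulomb potential belongs to $L^2+L^\infty$, and $\Psi_{app}$ is exponentially small near the collision set. So the neglected part of the potential, applied to $\Psi_{app}$, has $L^2$ norm $O(\hbar^{3/2})$. By Duhamel's formula, the true wave function is within $O(\sqrt\hbar)$ of $\Psi_{app}$. Dominated convergence with respect to the centers gives
\begin{equation}\label{flat}
\lim_{\hbar\to0}\int\min(1,|x_3|)\,\rho_{F^N_1(t)}(x)\,dx=0\,.
\end{equation}

\smallskip\noindent
\textit{Step 2: a virial inequality for the Hartree solution.}

\smallskip
For these data, \eqref{H} has a unique global solution, and its energy is conserved \cite{IZL}. The uniform measure on a disc has finite Coulomb energy, and convolution with a Gaussian decreases this energy. The initial kinetic energy is $3\hbar/4$. Since the potential energy is positive, the kinetic energy remains bounded uniformly in $\hbar$. Writing $\rho=\rho_F$, we deduce that
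\begin{equation}\label{mom}
\int|x|^2\rho\,dx\le K^2\quad\text{on }[0,t]\,,
\end{equation}
with $K$ independent of $\hbar$. By uniqueness, $\rho$ is even in $x_3$. By Hardy's inequality, $|x|^{-2}\star\rho$ is bounded for each $\hbar$, so the force integrals below converge absolutely.

Let $\sigma$, $J$, $e$ and $f$ be the functions of $z=x_3$ obtained by integrating over $x'=(x_1,x_2)$ the density $\rho$, the third component of the current, the density of $p_3Fp_3$, and $-\rho\,\partial_3(\Phi\star\rho)$. They satisfy
$$
\partial_t\sigma+\partial_zJ=0\,,\qquad\partial_tJ+\partial_z(e-\tfrac14\hbar^2\partial_z^2\sigma)=f\,,\qquad J^2\le e\sigma\,,
$$
and $J=0$ initially.

We use the bilinear virial identity of \cite{PV}. Let $\phi$ be the convolution of $|z|$ with a centered Gaussian, and let $M_\phi:=\iint\phi(z-z')\sigma(z)\sigma(z')dzdz'$. Then
$$
\begin{aligned}
M_\phi''={}&\iint\phi''(z-z')\big(e(z)\sigma(z')+\sigma(z)e(z')-2J(z)J(z')\big)dzdz'\\
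&-\tfrac12\hbar^2\iint\phi''''(z-z')\sigma(z)\sigma(z')dzdz'+2\int(\phi'\star\sigma)f\,dz\,.
\end{aligned}
$$
The first term is nonnegative. So is the second, because $-\phi''''$ has a nonnegative Fourier transform. We integrate twice in time and let the width of the Gaussian tend to $0$. Setting $S:=\operatorname{sgn}\star\,\sigma$ and symmetrizing the force term, we obtain
\begin{equation}\label{vir}
2\int|x_3|\rho(t,x)dx\ge\int_0^t(t-\tau)I(\tau)d\tau\,,
\end{equation}
where
$$
I:=\iint\frac{(S(x_3)-S(y_3))(x_3-y_3)}{|x-y|^3}\rho(x)\rho(y)\,dxdy\,.
$$

\smallskip\noindent
\textit{Step 3: a lower bound on the force.}

\smallskip
The function $S$ is continuous, odd and nondecreasing, with limits $\pm1$. In particular the integrand of $I$ is nonnegative. Choose $z_0>0$ with $S(z_0)=\frac12$. The function $\nu:=\rho\,\mathbf 1_{x_3>z_0}$ then has mass $\frac14$. We keep only the pairs with one point in $\{x_3>z_0\}$ and the other in its mirror image. This gives
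$$
\begin{aligned}
I&\ge2\iint\frac{x_3+y_3}{(|x'-y'|^2+(x_3+y_3)^2)^{3/2}}\,\nu(x)\nu(y)\,dxdy\\
&=\frac1\pi\int_{\bR^2}\left|\int e^{i\xi\cdot x'-|\xi|x_3}\nu(x)dx\right|^2d\xi\,,
\end{aligned}
$$
by the Fourier representation of the Poisson kernel. By \eqref{mom}, the inner integral differs from $\frac14$ by at most $K|\xi|$. Restricting to $|\xi|\le1/8K$, we find that
$$
I\ge(64K)^{-2}\,,
$$
however thin the sheet may be.

By \eqref{vir}, the first moment of $|x_3|$ at time $t$ is bounded below by some $m>0$ independent of $\hbar$. For $L\ge1$ one has $|z|\le L\min(1,|z|)+z^2/L$. Taking $L=\max(1,2K^2/m)$, we conclude that
$$
\int\min(1,|x_3|)\rho(t,x)dx\ge\frac m{2L}\,.
$$
With \eqref{flat} and \eqref{dist}, this proves the theorem.\qed

\section{Final remarks}\label{final}

The necessity statements in Theorems \ref{ThOsg} and \ref{ThLow} concern classes of potentials. A particular potential in one of these classes may behave better.

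The data used in Theorem \ref{ThOsg} (b) and Theorem \ref{ThLow} (a) are mixtures of at most six coherent states, whose positions and momenta in the direction $x_2$ are very large. Such data are allowed in \cite{GPP} and in our convergence theorems. For data with bounded energy, we have proved the optimality of the exponent $\gamma$ in trace norm only. We have not proved the lower bounds in dimension one.

Theorem \ref{ThCou} shows that a uniform mean-field limit for the Coulomb potential requires more of the data than compact support of the symbol and finite energy. We expect the limit to be uniform when the symbol is a smooth density on phase space, but we do not prove this. Such a result would essentially contain the classical derivation of the Vlasov--Poisson equation, which is known in dimension three only for short times or dilute data \cite{HL}.

\appendix

\section{Proof of Lemma \ref{LemB}}\label{app}

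By scaling we may take $K=1$. Let $b$ be the supremum in the statement. The function $\xi\mapsto\|[e^{i\xi\cdot X},B]\|$ is subadditive, so it is at most $(1+|\xi|)b$ on $\bR^d$.

Choose a Schwartz function $\varphi$ of integral $1$ whose Fourier transform is supported in the ball of radius $\frac12$. Set
$$
B':=\int\varphi(\xi)\,e^{i\xi\cdot X}Be^{-i\xi\cdot X}d\xi\,.
$$
Then
$$
\|B-B'\|\le Cb\,,\qquad\|[e^{i\xi\cdot X},B']\|\le C(1+|\xi|)b\,.
$$
It is therefore enough to estimate $[f(X),B']$.

For $n\in\bZ^d$, let $P_n$ be the spectral projection of $X$ on the cube $n+[0,1)^d$. The support condition implies that $P_nB'P_{n'}=0$ when $|n-n'|_\infty\ge2$. If $B$ has finite rank this follows from the spectral theorem, and the general case follows by bounded weak approximation. Thus $[f(X),B']$ is the sum of $3^d$ block diagonals, and
$$
\|[f(X),B']\|\le3^d\sup_{|n-n'|_\infty\le1}\|P_n[f(X),B']P_{n'}\|\,.
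$$

In each block, $f$ can be replaced by $f_n:=f\,\vartheta(\cdot-n)$, where $\vartheta\in C_c^\infty(\bR^d)$ equals $1$ on $[-1,2]^d$. By Bernstein's inequality, each derivative of $f$ is bounded by $C\|f\|_{L^\infty}$. Hence
$$
\|[f_n(X),B']\|\le Cb\int(1+|\xi|)|\widehat{f_n}(\xi)|\,d\xi\le Cb\,\|f\|_{L^\infty}\,,
$$
uniformly in $n$.\qed

\begin{thebibliography}{99}

\bibitem{AP}
A.B. Aleksandrov, V.V. Peller:
\textit{Operator H\"older--Zygmund functions},
Adv. Math. \textbf{224} (2010), 910--966.

\bibitem{Chav}
P.-H. Chavanis:
\textit{The quantum HMF model: II. Bosons},
J. Stat. Mech. (2011), P08003.

\bibitem{CLS}
J.J. Chong, L. Lafleche, C. Saffirio:
\textit{From many-body quantum dynamics to the Hartree--Fock and Vlasov equations with singular potentials},
J. Eur. Math. Soc. \textbf{26} (2024), 4923--5007.

\bibitem{CISS}
G. Crippa, M. Inversi, C. Saffirio, G. Stefani:
\textit{Existence and stability of weak solutions of the Vlasov--Poisson system in localised Yudovich spaces},
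Nonlinearity \textbf{37} (2024), 095015.

\bibitem{Dob}
R. Dobrushin:
\textit{Vlasov equations},
Funct. Anal. Appl. \textbf{13} (1979), 115--123.

\bibitem{DJ}
M. Duerinckx, P.-E. Jabin:
\textit{A duality method for mean-field limits with singular interactions: The 2D Vlasov--Poisson equation and fluctuations},
preprint arXiv:2608.04104.

\bibitem{ES}
L. Erd\H os, B. Schlein:
\textit{Quantum dynamics with mean field interactions: a new approach},
J. Stat. Phys. \textbf{134} (2009), 859--870.

\bibitem{GMP}
F. Golse, C. Mouhot, T. Paul:
\textit{On the mean field and classical limits of quantum mechanics},
Commun. Math. Phys. \textbf{343} (2016), 165--205.

\bibitem{GP17}
F. Golse, T. Paul:
\textit{The Schr\"odinger equation in the mean-field and semiclassical regime},
Arch. Ration. Mech. Anal. \textbf{223} (2017), 57--94.

\bibitem{GP19}
F. Golse, T. Paul:
\textit{Empirical measures and quantum mechanics: applications to the mean-field limit},
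Commun. Math. Phys. \textbf{369} (2019), 1021--1053.

\bibitem{GP22}
F. Golse, T. Paul:
\textit{Mean-field and classical limit for the $N$-body quantum dynamics with Coulomb interaction},
Comm. Pure Appl. Math. \textbf{75} (2022), 1332--1376.

\bibitem{GPP}
F. Golse, T. Paul, M. Pulvirenti:
\textit{On the derivation of the Hartree equation from the $N$-body Schr\"odinger equation: uniformity in the Planck constant},
J. Funct. Anal. \textbf{275} (2018), 1603--1649; arXiv:1606.06436.

\bibitem{GLW}
G. Guo, H. Liang, Z. Wang:
\textit{Quantum relative entropy and the mean-field limit},
preprint arXiv:2605.08652.

\bibitem{HKN}
D. Han-Kwan, T.T. Nguyen:
\textit{Instabilities in the mean field limit},
J. Stat. Phys. \textbf{162} (2016), 1639--1653.

\bibitem{HL}
Z. He, Z. Lin:
\textit{The mean-field limit for the three-dimensional Coulomb system with independent initial data},
preprint arXiv:2612.42283.

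\bibitem{Hepp}
K. Hepp:
\textit{The classical limit for quantum mechanical correlation functions},
Commun. Math. Phys. \textbf{35} (1974), 265--277.

\bibitem{IZL}
R. Illner, P.F. Zweifel, H. Lange:
\textit{Global existence, uniqueness and asymptotic behaviour of solutions of the Wigner--Poisson and Schr\"odinger--Poisson systems},
Math. Methods Appl. Sci. \textbf{17} (1994), 349--376.

\bibitem{KP}
A. Knowles, P. Pickl:
\textit{Mean-field dynamics: singular potentials and rate of convergence},
Commun. Math. Phys. \textbf{298} (2010), 101--138.

\bibitem{MMZ}
A.J. Majda, G. Majda, Y. Zheng:
\textit{Concentrations in the one-dimensional Vlasov--Poisson equations I: Temporal development and non-unique weak solutions in the single component case},
Physica D \textbf{74} (1994), 268--300.

\bibitem{Miot}
E. Miot:
\textit{A uniqueness criterion for unbounded solutions to the Vlasov--Poisson system},
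Commun. Math. Phys. \textbf{346} (2016), 469--482.

\bibitem{Pickl}
P. Pickl:
\textit{A simple derivation of mean field limits for quantum systems},
Lett. Math. Phys. \textbf{97} (2011), 151--164.

\bibitem{PV}
F. Planchon, L. Vega:
\textit{Bilinear virial identities and applications},
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 261--290.

\bibitem{Serfaty}
S. Serfaty:
\textit{Mean field limit for Coulomb-type flows} (appendix with M. Duerinckx),
Duke Math. J. \textbf{169} (2020), 2887--2935.

\bibitem{Spohn}
H. Spohn:
\textit{Kinetic equations from Hamiltonian dynamics: Markovian limits},
Rev. Mod. Phys. \textbf{52} (1980), 569--615.

\end{thebibliography}
\end{document}
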